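# Hamilton cycles in all Cayley graphs with a central generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the prism over every connected finite Cayley graph has a Hamilton cycle, and more generally that so does every connected finite Cayley graph with a central generator. Prisms over connected bipartite vertex-transitive graphs are hamiltonian as well. The proofs rest on invariant partitions and on the small cuts of edge-transitive graphs.

## 1. Introduction

This paper answers the following question about finite graphs.

**Problem 1.1.** *Does the prism $G\square K_2$ over every connected Cayley graph $G\neq K_1$ have a Hamilton cycle?*

Lovász [13] asked in 1969 whether every connected vertex-transitive graph has a Hamilton path. The standard relaxations of this property form a hierarchy [11]:
$$\text{Hamilton path}\ \Rightarrow\ \text{hamiltonian prism}\ \Rightarrow\ \text{2-walk}\ \Rightarrow\ \text{spanning tree of maximum degree}\le 3.$$
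Here a *2-walk* is a closed walk that visits every vertex once or twice. Connected vertex-transitive graphs are 1-tough, so they have the last property by a theorem of Win [23], and they have 2-walks by a theorem of Hasanvand [9]. The next step has, to our knowledge, been taken only for special families. Paulraja [19] took it for 3-connected cubic graphs, and Horák, Kaiser, Rosenfeld and Ryjáček [10] took it for the middle-levels graphs before these were known to be hamiltonian.

Problem 1.1 is also a case of the folklore conjecture that all connected Cayley graphs on at least three vertices are hamiltonian, because the prism over a Cayley graph is a Cayley graph with a central generator. The known tool for central generators is conditional:

**Theorem 1.2** (see [5, Lemma 2.11]). *Let $\mathrm{Cay}(\Gamma,S)$ be connected with $|\Gamma|\ge3$, and let $z\in S$ be central. If the quotient Cayley graph on $\Gamma/\langle z\rangle$ has a Hamilton path, then $\mathrm{Cay}(\Gamma,S)$ is hamiltonian.*

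Every connected Cayley graph occurs as such a quotient. So verifying the hypothesis of Theorem 1.2 in general means answering Lovász's question for Cayley graphs. We remove the hypothesis instead.

**Theorem 1.** *Every connected Cayley graph $\mathrm{Cay}(\Gamma,S)$ on at least three vertices, such that $S$ contains a central element of $\Gamma$, is hamiltonian.*

The difficulty lies in central elements of order two. For these we build a spanning cactus in the quotient. A *good even cactus* is a connected graph on at least two vertices whose blocks are even cycles or $K_2$'s, and in which every vertex lies in at most two blocks. The proof of Theorem 1 solves Problem 1.1 in the following stronger form.

**Corollary 2.** *Every connected Cayley graph other than $K_1$ has a spanning good even cactus, and hence a hamiltonian prism.*

In the absence of odd cycles, vertex-transitivity suffices.

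**Theorem 3.** *Every connected bipartite vertex-transitive graph other than $K_1$ has a spanning good even cactus, and hence a hamiltonian prism.*

We do not settle the corresponding question for vertex-transitive graphs that are neither Cayley nor bipartite.

To find a cactus, we cut the graph into pieces that have spanning cacti of their own, and we join the pieces by a matching. An even cycle can receive a matching edge at each of its vertices, but an odd cycle cannot. We therefore contract the cycles of an invariant 2-factor and group them into *rings* in an edge-transitive quotient. A matroid records where a ring can receive edges, and symmetry makes the cuts of the quotient large enough for the matching to exist.

**More related work.** Most general results on Lovász's question find long cycles or assume large degree. After the bounds in [3, 12], Ma and Zhao [14] found cycles of linear length in all connected vertex-transitive graphs. Large connected Cayley graphs of order $n$ and degree at least $n^{1-c}$ are hamiltonian for some $c>0$ [2], and so are connected vertex-transitive graphs of prime-power order [16]. Our results restrict neither the degree nor the order.

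**Organisation of this paper.** Section 2 gives a criterion for spanning cacti, Key Lemma 2.3. Section 3 bounds cuts in edge-transitive graphs and proves Theorem 3. Sections 4 and 5 apply the criterion to signed Cayley graphs, leading to Proposition 5.2. Section 6 deduces Theorem 1 and Corollary 2.

**Terminology.** Graphs are finite and simple, except that contracting the classes of a partition $\mathcal P$ yields a multigraph $G/\mathcal P$. We write $\delta(A)$ for the set of edges leaving $A$, and $f(W):=\sum_{w\in W}f(w)$ for a function $f$. In $\mathrm{Cay}(\Gamma,S)$ we have $1\notin S=S^{-1}$. Its *$s$-edges* are the edges $\{g,gs\}$, and $\Gamma$ acts on it by left multiplication. Matroid rank and closure are denoted by $\rho$ and $\mathrm{cl}$. We use four known results.

- **(F1)** A connected $d$-regular vertex-transitive graph is $d$-edge-connected [15].
- **(F2)** A connected vertex-transitive graph of even order has a perfect matching [8, §3.5]. By Petersen's 2-factor theorem, every connected vertex-transitive graph of degree at least 2 therefore has a 2-factor.
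- **(F3)** (Edmonds, see [20, Chapter 31].) Let $J$ be a graph and $h\colon V(J)\to\mathbb N$. Suppose that $x\colon E(J)\to\mathbb R_{\ge0}$ satisfies $x(\delta(v))=h(v)$ for all vertices $v$, and $x(\delta(U))\ge1$ whenever $h(U)$ is odd. Then some integer-valued $x$ does so too.
- **(F4)** If $G$ is connected and $G-U$ has at most $|U|+2$ components for all $U\subseteq V(G)$, then $G$ has a spanning tree of maximum degree at most 3 [23].

## 2. Analysing invariant partitions

A *signed graph* is a graph $G$ with a map $\sigma\colon E(G)\to\{\pm1\}$. The sign of a path or cycle is the product of the signs of its edges. A *cactus* is a connected signed graph on at least two vertices whose blocks are positive cycles or $K_2$'s, and in which every vertex lies in at most two blocks. A vertex of a cactus is *free* if it lies in only one block. Every path with at least one edge is a cactus.

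The *twisted prism* $\Pi(G)$ has vertex set $V(G)\times\{\pm1\}$. Its edges are the *rungs* $(v,1)(v,-1)$ for $v\in V(G)$, and the edges $(u,\varepsilon)(v,-\sigma(uv)\varepsilon)$ for $uv\in E(G)$ and $\varepsilon=\pm1$. If all edges of $G$ are negative, then $\Pi(G)=G\square K_2$, and the cacti in $G$ are its good even cacti. In that case the next lemma is standard [4, 19].

**Lemma 2.1.** *If $K$ is a cactus, then $\Pi(K)$ has a Hamilton cycle that contains the rungs of all free vertices.*

*Proof.* If $K=K_2$, then $\Pi(K)$ is a 4-cycle. If $K$ is a cycle, walk around it in $\Pi(K)$, alternating between rungs and other edges. A rung followed by an edge above $e$ multiplies the second coordinate by $\sigma(e)$. As $K$ is positive, the walk closes after one round, and it is the desired cycle.

Otherwise $K$ is the union of two smaller cacti that meet in a single vertex $v$, which is free in both. Take the union of the two cycles given by induction and delete the rung of $v$. ∎

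Let $P\subseteq V(G)$. A matroid on $P$ is *admissible* if, for every independent set $I$, the graph $G[P]$ has a spanning cactus in which all vertices of $I$ are free. Throughout, 'independent' refers to matroids.

The next lemma adapts an exchange argument of Win [23] and of Fürer and Raghavachari [7]. That argument was used to connect factors by matchings in [6, 9]. Our version replaces the degree bounds with a matroid; compare also [24].

**Lemma 2.2.** *Let $\mathcal P$ be a partition of $V(G)$ into* pieces. *Let $V(G)$ carry the direct sum of matroids on the pieces. Then at least one of the following holds.*

1. *There is a matching $N$ that forms a spanning tree of $G/\mathcal P$ and for which $V(N)$ is independent.*
2. *There are a partition of $V(G)$ into $c\ge2$* clusters, *each a union of pieces, and a set $W$ with $\rho(W)\le 2c-4$, such that every edge between different clusters has an end in $W$.*

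*Proof.* Call a matching *feasible* if it forms a forest in $G/\mathcal P$ and its vertex set is independent. Let $N$ be a largest feasible matching, and assume that it does not satisfy (1).

Let $Q$ be a union of pieces. A *$Q$-tree* is a matching in $G[Q]$ that forms a spanning tree on the pieces in $Q$. Let $\partial Q$ consist of the ends in $Q$ of those edges of $N$ that leave $Q$. Call $Q$ *flexible* if

- the edges of $N$ inside $Q$ form a $Q$-tree, and
- for every $v\in Q\setminus \mathrm{cl}(\partial Q)$ there is a $Q$-tree $T(Q,v)$ such that $V(T(Q,v))$, $\partial Q$ and $\{v\}$ are disjoint and have independent union.

Every piece is flexible, with empty trees. Partition $V(G)$ into as few flexible sets as possible. These are our clusters; let $c$ be their number. The edges of $N$ between clusters form a disconnected forest on the set of clusters. Hence $c\ge2$, and the forest has at most $c-2$ edges.

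Let $W$ be the closure of the set of ends of these edges. Then $\rho(W)\le2c-4$. Since the matroid is a direct sum, $W\cap Q=\mathrm{cl}(\partial Q)\cap Q$ for every cluster $Q$.

Suppose for a contradiction that an edge $uu'$ joins distinct clusters $Q\ni u$ and $Q'\ni u'$ and has no end in $W$. Obtain $N'$ from $N$ by replacing the edges inside $Q$ and $Q'$ with $T(Q,u)$ and $T(Q',u')$, and adding $uu'$. Then $N'$ is a matching, $V(N')$ is independent, and $|N'|>|N|$. So $N'$ is not a forest in $G/\mathcal P$. Thus the forest on the clusters contains a path $Q=Q_0,\dots,Q_j=Q'$. We show that $R:=Q_0\cup\dots\cup Q_j$ is flexible, which contradicts the minimality of $c$.

The edges of $N$ inside $R$ form an $R$-tree. Let $v\in Q_i\setminus\mathrm{cl}(\partial R)$. If $v\notin\mathrm{cl}(\partial Q_i)$, we get $T(R,v)$ from this $R$-tree by replacing its edges inside $Q_i$ with $T(Q_i,v)$.

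Otherwise $v$ is spanned by the independent set $\partial Q_i$ but not by $\partial Q_i\cap\partial R$. So there is $w\in\partial Q_i\setminus\partial R$ such that replacing $w$ with $v$ in $\partial Q_i$ gives an independent set with the same closure. (If $v\in\partial Q_i$, then $w=v$.) Since $\partial Q_i\subseteq V(N')$, it follows that $v\notin V(N')-w$ and that $V(N')-w+v$ is independent.

The vertex $w$ is an end of an edge $e$ of the path $Q_0,\dots,Q_j$. The edges of $N'-e$ inside $R$ form an $R$-tree, which serves as $T(R,v)$. ∎

For $Y\subseteq E(G)$, let $d_Y(v)$ be the number of edges of $Y$ at $v$. In the next lemma, the group need not preserve the signs, the pieces, the matroids or $Y$.

**Key Lemma 2.3.** *Let $G$ be a connected signed graph, and let $\Gamma$ be a vertex-transitive group of automorphisms of the underlying graph. Let $\mathcal B$ be a $\Gamma$-invariant partition of $V(G)$. Let $\mathcal P$ refine $\mathcal B$ into pieces that carry admissible matroids. Assume that there are $Y\subseteq E(G)$ and reals $a,b>0$ such that:*

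- **(K1)** *every piece has at least $4a$ vertices, and $|W|\le a\rho(W)$ for every subset $W$ of a piece;*
- **(K2)** *$d_Y(W)\le b\rho(W)$ for every subset $W$ of a piece;*
- **(K3)** *whenever some $B\in\mathcal B$ is split into two non-empty unions of pieces, at least $4b$ edges of $Y$ join them.*

*Then $G$ has a spanning cactus.*

*Proof.* Apply Lemma 2.2. In outcome (1), choose in each piece a spanning cactus in which the vertices of $V(N)$ are free. Together with $N$, these form a spanning cactus of $G$.

Suppose that outcome (2) holds. Summing (K1) and (K2) over the pieces gives
$$|W|\le 2a(c-2)\qquad\text{and}\qquad d_Y(W)\le 2b(c-2).$$
The classes of $\mathcal B$ have a common size $\beta$. Put $\theta:=4a/\beta\le1$. Let $c_B$ be the number of clusters that meet $B\in\mathcal B$, and let $q:=\sum_B(c_B-1)$.

We first count edges inside the classes. If $c_B\ge2$, then by (K3) at least $2bc_B$ edges of $Y$ inside $B$ join different clusters. Each of them has an end in $W$. So the numbers $c_B$ with $c_B\ge2$ sum to at most $c-2$. By (K1) we have $c_B\le1/\theta$, that is, $c_B-1\le(1-\theta)c_B$. Hence
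$$q\le(1-\theta)(c-2).\tag{2.1}$$

Next we count edges between the classes. Let $T\subseteq E(G)$ form a spanning tree of $G/\mathcal B$, and let $\gamma\in\Gamma$. Then $\gamma T$ forms such a tree too. For each $B$, link the clusters that meet $B$ by an auxiliary path. These $q$ auxiliary edges and $\gamma T$ together connect all clusters. So at least $c-1-q$ edges of $\gamma T$ join different clusters, and each of them has an end in $W$. Averaging over $\gamma$ gives
$$c-1-q\le \frac{2|T||W|}{|V(G)|}\le\frac{2|W|}{\beta}\le\theta(c-2).\tag{2.2}$$
Adding (2.1) and (2.2) yields $c-1\le c-2$, a contradiction. ∎

**Corollary 2.4.** *Let $G$, $\Gamma$ and $\mathcal B$ be as in Key Lemma 2.3. Assume that every $B\in\mathcal B$ carries an admissible matroid with $\rho(W)\ge4|W|/|B|$ for all $W\subseteq B$. Then $G$ has a spanning cactus. The assumption holds for $B$ if $|B|\ge4$ and $G[B]$ has a positive Hamilton cycle.*

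*Proof.* Take $\mathcal P=\mathcal B$, $a=|B|/4$, $Y=\emptyset$ and $b=1$. For the last sentence, use the matroid in which all subsets of $B$ are independent. ∎

## 3. Analysing edge-transitivity

To verify (K3), we compare a smallest side of a small cut with its images under automorphisms. This is the method of atoms of Mader [15] and Watkins [22]. The next lemma is a variant of known results on cyclic edge-connectivity [17, 21], and we prove it in the form that we need.

**Lemma 3.1.** *Let $g\in\{3,4\}$. Let $H$ be a connected, vertex-transitive and edge-transitive graph of degree $d\ge3$ and girth at least $g$. If $A$ and $V(H)\setminus A$ both have at least $g$ vertices, then $|\delta(A)|\ge g(d-2)$.*

*Proof.* Call such sets $A$ *sides*. Let $\lambda$ be the minimum of $|\delta(A)|$ over all sides, and suppose that $\lambda<g(d-2)$. Let $A$ be a smallest side attaining $\lambda$, so $|A|\le|V(H)|/2$. Any $g$ vertices span at most $g$ edges, so $|A|>g$.

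The set $A$ spans an edge, since $\lambda<d|A|$. Some automorphism sends this edge into $\delta(A)$. The image $A'$ of $A$ then meets $A$ and differs from $A$. We use the standard inequalities
$$|\delta(A\cap A')|+|\delta(A\cup A')|\le2\lambda,\qquad |\delta(A\setminus A')|+|\delta(A'\setminus A)|\le2\lambda .$$
If $|A\cap A'|\ge g$, then $A\cap A'$ and $A\cup A'$ are sides, because $|V(H)\setminus(A\cup A')|\ge|A\cap A'|$. If $|A\setminus A'|\ge g$, then $A\setminus A'$ and $A'\setminus A$ are sides. In either case a smaller side than $A$ would attain $\lambda$.

Hence $|A\cap A'|$ and $j:=|A\setminus A'|$ are both less than $g$. The sets $A\setminus A'$ and $A'\setminus A$ therefore induce forests, and the second inequality gives
$$j(d-2)+2\le\lambda<g(d-2).$$
Three cases remain.

*Case 1: $g=4$ and $|A|=5$.* Then $j\ge2$, so $d\ge4$. Being triangle-free, $H[A]$ has at most six edges. So $\lambda\ge5d-12\ge4d-8$, a contradiction.

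*Case 2: $g=4$ and $|A|=6$.* Then $j=3$, so $d\ge5$. Now $H[A]$ has at most nine edges. So $\lambda\ge6d-18\ge4d-8$, a contradiction.

*Case 3: $g=3$ and $|A|=4$.* Then $j=2$, so $d\ge5$. From $4d-2|E(H[A])|<3d-6$ we get $H[A]=K_4$ and $d=5$. All edges of $H$ lie in equally many triangles. So the neighbourhood of a vertex of $A$ induces a regular graph on five vertices that contains a triangle, and this must be $K_5$. Thus $H=K_6$, contradicting $|A|\le|V(H)|/2$. ∎

*Proof of Theorem 3.* Let $G$ be the given graph; we may assume $G\ne K_2$. Make all edges negative, so that all cycles are positive, and let $\Gamma=\mathrm{Aut}(G)$. By Lemma 2.1 it suffices to find a spanning cactus.

Every edge-orbit forms a regular spanning subgraph. If one orbit is 2-regular or two are 1-regular, then $G$ has an invariant 2-factor, and Corollary 2.4 applies.

Otherwise some orbit $O$ has degree $d\ge3$. Its components are vertex-transitive and edge-transitive, and their vertex sets form an invariant partition $\mathcal B$. By (F2) there is a 2-factor $F\subseteq O$. Let the pieces be the vertex sets of the cycles of $F$, with all subsets independent. Put $Y=O\setminus F$, $a=1$ and $b=d-2$. Then (K1) and (K2) hold, and (K3) follows from Lemma 3.1 with $g=4$. So Key Lemma 2.3 applies. ∎

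## 4. Analysing negative cycles

In this section and the next, $G=\mathrm{Cay}(\Gamma,S)$ is a connected Cayley graph with arbitrary signs on its edges.

Let $D=\langle x\rangle$ for some $x\in S$ of order at least 3, or let $D=\langle s,s'\rangle$ for distinct involutions $s,s'\in S$. The edges given by these generators form a cycle of length $\ell:=|D|$ on every left coset of $D$. We call these cycles *cells*, and their collection a *cell system*. Always $\ell\ge3$, and $\ell\ge4$ in the case of two involutions.

A *ring* consists of $k\ge3$ distinct cells $C_1,\dots,C_k$ and pairwise disjoint edges $e_1,\dots,e_k$, where $e_i$ joins $C_i$ to $C_{i+1}$ and indices are taken modulo $k$. The two ends $u_i,v_i$ of these edges on $C_i$ are the *terminals* of $C_i$.

**Lemma 4.1.** *The vertex set $P$ of a ring of negative cells carries an admissible matroid with the following property. Let $f\colon P\to[0,\alpha]$ satisfy $f(u_i)+f(v_i)\le\alpha$ and $f(C_i)\le5\alpha/3$ for all $i$. Then $f(W)\le\alpha\rho(W)$ for all $W\subseteq P$. In particular, $|W|\le\frac34\ell\rho(W)$.*

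*Proof.* Declare $I\subseteq P$ independent if $|I|\le2k-1$ and, for all $i$,
$$|I\cap\{u_i,v_i\}|\le1\qquad\text{and}\qquad|I\cap C_i|\le2 .$$
These are bounds on a laminar family of sets, so they define a matroid.

To see that it is admissible, let $I$ be independent. Each $C_i$ consists of two $u_i$–$v_i$ paths, which have opposite signs. One of them, $L_i$ say, contains at most one vertex of $I$. Indeed, if $|I\cap C_i|=2$, then one of these two vertices is not a terminal, and we take the path that avoids it.

Some cell contains at most one vertex of $I$, and there either path can serve as $L_i$. So we can arrange that the cycle $Z$ formed by $e_1,\dots,e_k$ and the paths complementary to the $L_i$ is positive.

Delete one edge from each $L_i$, choosing an edge at the vertex of $I$ on $L_i$ if there is one. What remains of $L_i$ is two paths, possibly trivial, attached to $Z$ at $u_i$ and $v_i$. Together with $Z$, these paths form a spanning cactus of $G[P]$. The non-terminal vertices of $Z$ and the ends of the deleted edges are free in it, and they include all of $I$.

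Now let $W\subseteq P$ and $\rho_i:=\rho(W\cap C_i)$, so that $\rho(W)=\min\{2k-1,\sum_i\rho_i\}$. If $\rho_i\le1$, then $W\cap C_i$ is empty, a singleton or $\{u_i,v_i\}$. Hence $f(W\cap C_i)\le\alpha\rho_i$ for all $i$. Also $f(W)\le5k\alpha/3\le(2k-1)\alpha$, since $k\ge3$. Thus $f(W)\le\alpha\rho(W)$. For the last assertion, take $f\equiv1$ and $\alpha=3\ell/4>2$. ∎

Suppose that $y\in S$ is such that $D$ has index at least 3 in $\langle D,y\rangle$. Let $B$ be a left coset of $\langle D,y\rangle$. Let $H$ be the simple graph whose vertices are the cells in $B$, two being adjacent if a $y$-edge joins them.

The stabiliser of $B$ in $\Gamma$ permutes these cells, and it is transitive on $B$ and on the $y$-edges in $B$. So $H$ is connected, vertex-transitive and edge-transitive, of some degree $d\ge2$. Moreover, above every edge of $H$ lies the same number $\mu$ of $y$-edges. Every vertex of $G$ lies on $t$ $y$-edges, where $t=1$ if $y$ is an involution and $t=2$ otherwise. No $y$-edge lies inside a cell, so
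$$\mu d=\ell t.\tag{4.1}$$

**Lemma 4.2.** *The cells in $B$ can be partitioned into rings whose connecting edges are $y$-edges.*

*Proof.* We have to *lift* some 2-factor of $H$, that is, to choose pairwise disjoint $y$-edges, one above each of its edges. A 2-factor exists by (F2), and if $t=1$ then any choice works. So let $t=2$. Given two adjacent edges of $H$, each $y$-edge above the first meets at most one $y$-edge above the second. By (4.1), the following cases are exhaustive.

*Case 1: $\mu\ge3$.* Any 2-factor can be lifted greedily, since each choice has to avoid at most two of the $\mu$ candidates.

*Case 2: $d\ge6$.* Let $Y_0$ contain exactly one $y$-edge above each edge of $H$. It suffices to find a matching in $Y_0$ that covers exactly two vertices of every cell. Obtain $J$ from the graph $(B,Y_0)$ by adding, for each cell $C$, a vertex $w_C$ joined to all vertices of $C$ by *star edges*. Put $h(w_C)=\ell-2$, and $h(v)=1$ for $v\in B$. Define
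$$x(e)=\frac2d\quad(e\in Y_0),\qquad x(w_Cv)=1-\frac{2\,d_{Y_0}(v)}d\ge\frac13\quad(v\in C).$$
Then $x(\delta(v))=h(v)$ for all $v\in V(J)$.

Let $h(U)$ be odd. For each cell $C$, the number $h(U\cap(C+w_C))$ has the same parity as the number of star edges at $w_C$ in $\delta(U)$. So $\delta(U)$ contains an odd number of star edges. If it contains at least three, then $x(\delta(U))\ge1$.

Otherwise it contains just one, $w_Cv$ say, and $U':=U\triangle\{v\}$ is a union of whole stars. If $U'$ is empty or equals $V(J)$, then $x(\delta(U))=x(\delta(v))=1$. If not, then $U'$ defines a cut of $H$, so $x(\delta(U'))\ge2$ by (F1). Hence $x(\delta(U))\ge2-x(\delta(v))=1$.

Now (F3) gives an integer solution, and its support in $Y_0$ is the required matching.

*Case 3: $\mu=2$ and $\ell=d\le5$.* Call edges $CC'$ and $CC''$ of $H$ *coupled* if there are two vertices of $C$ that each send one $y$-edge to $C'$ and one to $C''$.

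Suppose that a cycle of $H$ has consecutive edges $CC'$ and $CC''$ that are not coupled. Then some $y$-edge above $CC'$ avoids both $y$-edges above $CC''$. Starting with this edge and proceeding greedily around the cycle towards $CC''$, we lift the cycle. So we may assume that some two edges of $H$ are coupled.

By transitivity, every vertex of $B$ is then one of the two witnesses of a coupled pair. The two witnesses use all four $y$-edges above that pair. Thus the vertices of each cell fall into disjoint pairs. Hence $\ell=d=4$, and the edges at each vertex of $H$ fall into two coupled pairs.

Following the coupled pairs decomposes $E(H)$ into closed trails, which the stabiliser of $B$ permutes transitively. Every cycle of $H$ other than these trails can be lifted. So we may assume that the trails are cycles, of a common length $k$. It suffices to colour $E(H)$ red and blue so that the red edges form a 2-factor and every trail has a blue edge.

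If $k$ is even, colour each trail alternately. If $k$ is odd, then the number of trails is even, as $|E(H)|=2|V(H)|$. The intersection graph of the trails is connected and vertex-transitive, so it has a perfect matching by (F2). For each matched pair of trails choose a common vertex. Colour both trails alternately except at this vertex, where one receives two red edges and the other two blue edges. This colouring is as required. ∎

**Proposition 4.3.** *If all cells of some cell system are negative, then $G$ has a spanning cactus.*

*Proof.* If there are at most two cells, then $G$ has a Hamilton path. So assume that there are at least three.

*Case 1: $D$ has index at least 3 in $\langle D,y\rangle$ for some $y\in S$.* Let $\mathcal B$ consist of the left cosets of $\langle D,y\rangle$. Let the pieces be the vertex sets of the rings from Lemma 4.2, with the matroids from Lemma 4.1. Let $Y$ be the set of $y$-edges that do not join consecutive cells of a ring. We check the hypotheses of Key Lemma 2.3 with
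$$\lambda:=\max\{4,\,3(d-2)\},\qquad a:=3\ell/4,\qquad b:=\mu\lambda/4 .$$

Condition (K1) holds by Lemma 4.1, as every ring has at least $3\ell$ vertices.

For (K2), note that $4d\le3\lambda$, so (4.1) gives $t\le\mu d/3\le b$. Every vertex has $d_Y(v)\le t\le b$. The terminals of a cell satisfy $d_Y(u_i)+d_Y(v_i)\le2(t-1)\le t\le b$. Every cell satisfies $d_Y(C)=\mu(d-2)\le\mu\lambda/3\le5b/3$. So Lemma 4.1 applies with $f=d_Y$ and $\alpha=b$.

For (K3), split some $B\in\mathcal B$ into two non-empty unions of rings. This gives a cut of $H$ with a cycle on either side, so $d\ge3$. If $d\ge4$, the cut has at least $\lambda$ edges by Lemma 3.1 with $g=3$. If $d=3$, then $H$ is triangle-free, because $K_4$ is the only connected edge-transitive cubic graph with a triangle. Then both sides have at least four vertices, and the cut has at least $\lambda=4$ edges by Lemma 3.1 with $g=4$. Above each edge of the cut lie $\mu$ edges of $Y$, which proves (K3).

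*Case 2: $D$ has index 2 in $\langle D,y\rangle$ for all $y\in S\setminus D$.* Then $D$ is normal in $\Gamma$, and $\Gamma/D$ is generated by the involutions $yD$. As $|\Gamma/D|\ge3$, two of these are distinct, say $yD$ and $y'D$. They generate a dihedral group of order at least 4.

So the cells in any left coset $B$ of $\langle D,y,y'\rangle$ can be ordered cyclically such that consecutive cells are joined by a perfect matching. Since $\ell\ge3$, we can greedily choose disjoint edges, one from each matching. This turns $B$ into a single ring. Lemma 4.1 gives $|W|\le\frac34\ell\rho(W)\le\frac14|B|\rho(W)$ for all $W\subseteq B$, and Corollary 2.4 applies. ∎

## 5. Analysing positive triangles

Corollary 2.4 covers systems of positive cells of length at least 4. Triangles need a different matroid.

**Lemma 5.1.** *Let $x\in S$ have order 3, and let $y\in S\setminus\langle x\rangle$ have order 2 or 3. Assume that all cells of $\langle x\rangle$ are positive, and likewise for $\langle y\rangle$ if $y$ has order 3. Then $G$ has a spanning cactus.*

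*Proof.* We apply Corollary 2.4 to the left cosets $B$ of $\langle x,y\rangle$. Let $K$ be the connected bipartite graph whose vertices are the left cosets of $\langle x\rangle$ and of $\langle y\rangle$ in $B$. Its edges are the elements $g\in B$, where $g$ joins $g\langle x\rangle$ to $g\langle y\rangle$. Give $B$ the cographic matroid of $K$, in which $I$ is independent if $K-I$ is connected.

For independent $I$, choose a spanning tree $T$ of $K-I$. Take all cells of $\langle x\rangle$ in $B$. For every coset of $\langle y\rangle$ in $B$, add the complete graph on those of its elements that are edges of $T$. Since $T$ is a tree, the result is a spanning cactus of $G[B]$. Each vertex of $I$ lies only in its cell of $\langle x\rangle$, so it is free. Hence the matroid is admissible.

Its rank is $r=|B|-|B|/3-|B|/|\langle y\rangle|+1$. The stabiliser of $B$ acts transitively on $B$ and maps bases to bases. On average, the image of a fixed basis meets $W\subseteq B$ in $r|W|/|B|$ elements. So $\rho(W)\ge r|W|/|B|$, and we are done if $r\ge4$.

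If $y$ has order 3, then $|B|\ge9$ and $r=|B|/3+1\ge4$. If $y$ has order 2, then $6$ divides $|B|$ and $r=|B|/6+1$. This leaves the case that $y$ is an involution and $|B|\in\{6,12\}$.

Here the $x$-edges and $y$-edges form a cubic graph on $B$. Contracting the cells yields a connected loopless cubic multigraph on two or four vertices with constant edge-multiplicity. This is a triple edge or $K_4$. Either one has three Hamilton cycles, and together they use every pair of edges at a vertex exactly once.

Extend these cycles to Hamilton cycles of the cubic graph by passing through all three vertices of each cell. The three resulting cycles cover every edge of the cubic graph exactly twice. So the product of their signs is $+1$, and one of them is positive. Now Corollary 2.4 applies again. ∎

Call a cell system *uniform* if all its cells have the same sign.

**Proposition 5.2.** *Let $G=\mathrm{Cay}(\Gamma,S)\ne K_1$ be connected and signed. Assume that the cell system of every $x\in S$ of order at least 3 is uniform. If $S$ contains more than one involution, assume also that the cell system of some two of them is uniform. Then $G$ has a spanning cactus.*

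*Proof.* By Proposition 4.3 and Corollary 2.4, we may assume that every uniform cell system consists of positive triangles. Then $S$ contains at most one involution, and all its other elements have order 3 and positive cells. If $G$ is $K_2$ or $K_3$, then it has a Hamilton path. Otherwise Lemma 5.1 applies. ∎

## 6. Analysing central generators

*Proof of Theorem 1.* Write the given graph as $\hat G=\mathrm{Cay}(\hat\Gamma,\hat S)$, and let $z\in\hat S$ be central. Let $\Gamma:=\hat\Gamma/\langle z\rangle$, let $S$ be the image of $\hat S$ without the identity, and let $G:=\mathrm{Cay}(\Gamma,S)$.

*Case 1: $z$ has order at least 3.* We merge cycles along a tree, as in [1]. By (F1), deleting a non-empty set $U$ from $G$ leaves at most $|U|$ components. So $G$ has a spanning tree $T$ of maximum degree at most 3 by (F4).

The $z$-edges form a cycle on every coset of $\langle z\rangle$. Start with one such cycle and absorb the others one by one along $T$, as follows. Let $v$ be an absorbed coset, and let $vs$ with $s\in\hat S$ be a neighbour of $v$ in $T$ that is not yet absorbed. Choose a $z$-edge $\{g,gz\}$ in $v$ that lies on the current cycle. Replace it with the path that goes from $g$ to $gs$, then through all of $vs$ to $gsz=gzs$, and then to $gz$.

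Every edge of $T$ uses up one $z$-edge in each of its two cosets, and every coset has at least three $z$-edges. So a suitable edge is always available, and we end with a Hamilton cycle.

*Case 2: $z$ has order 2.* Then $G\ne K_1$. Identify each coset $v\in\Gamma$ with $\{v\}\times\{\pm1\}$ in any way. We choose signs on $G$ so that $\Pi(G)$ is a spanning subgraph of $\hat G$ whose rungs are the $z$-edges.

From every set $\{s,s^{-1}\}\subseteq S$ select one element $s$, and fix a preimage $\hat s\in\hat S$ of it. For $v\in\Gamma$, the two edges $\{g,g\hat s\}$ with $g\in v$ form a perfect matching between $v$ and $vs$. Give the edge $\{v,vs\}$ the sign for which this matching belongs to $\Pi(G)$.

This rule is unambiguous unless $\hat s^2=z$. In that case both perfect matchings between $v$ and $vs$ lie in $\hat G$, and we may choose the sign of each $s$-edge freely.

By the computation in Lemma 2.1, a cycle of $G$ is positive exactly if the walk above it that alternates between rungs and other edges closes after one round. For a selected $s$ of order $\ell\ge3$, a cell of $\langle s\rangle$ is therefore positive exactly if $(z\hat s)^\ell=1$. So this cell system is uniform.

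If $S$ contains more than one involution, fix two of them, $s$ and $s'$, with cells of length $\ell$. If $\hat s^2=\hat s'^2=1$, then a cell is positive exactly if $(z\hat sz\hat s')^{\ell/2}=1$, so the system is uniform. Otherwise, say, $\hat s^2=z$. Then we choose the signs of the $s$-edges so that all cells of $\langle s,s'\rangle$ are positive.

By Proposition 5.2, $G$ has a spanning cactus. So $\Pi(G)$, and with it $\hat G$, is hamiltonian by Lemma 2.1. ∎

*Proof of Corollary 2.* Make all edges negative. Then every cell system is uniform, and the result follows from Proposition 5.2 and Lemma 2.1. ∎
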